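\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Hamiltonian torus actions of non-K\"ahler homotopy type]
{Hamiltonian torus actions with isolated fixed points
and non-K\"ahler homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
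Tolman found a Hamiltonian two-torus action with isolated fixed points on a
compact six-manifold which has no invariant K\"ahler structure. Her manifold
later turned out to carry K\"ahler structures which are not invariant.
We construct an action with the same properties on a manifold which has no
K\"ahler structure whatsoever. In fact, no compact K\"ahler manifold has the
same real cohomology algebra. The action has eight fixed points, the least
number for which this can happen in dimension six. We also obtain infinitely
many homotopy types of GKM examples. The proof rests on a new restriction,
derived from Mori theory: on a compact K\"ahler threefold with $b_2=3$ and
$b_3=0$, the Aronhold invariant of the cup product is never positive.
\end{abstract}

\maketitle

\section{Introduction}

An action of a torus $T$ on a compact symplectic manifold $(M,\omega)$ is
{\bf Hamiltonian} if it is generated by a moment map. When the fixed points
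are isolated, a generic component of the moment map is a Morse function whose
indices are all even. Such a manifold is simply connected and has no odd
cohomology, so the most familiar obstructions to a K\"ahler structure vanish.
One may therefore ask whether it always has one.

With enough symmetry it does. For an effective Hamiltonian action there is an
invariant complex structure compatible with $\omega$ if $\dim M=2\dim T$, by
Delzant \cite{D}, and if $\dim M=4$ and $T$ is a circle, by Karshon \cite{Ka}.
The first case which remains is that of a two-torus acting on a six-manifold.
There Tolman \cite{T} constructed a simply connected example, with isolated
fixed points, connected stabilizers and reduced spaces $\CP^1$, which has no
{\em invariant} K\"ahler structure; see also Woodward \cite{W}. She left open
whether it has any K\"ahler structure.

Goertsches, Konstantis and Zoller \cite{GKZ1} showed that it does: it is
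diffeomorphic to the projectivization of a holomorphic bundle over $\CP^2$.
In \cite{GKZ2} they found many more Hamiltonian actions without invariant
K\"ahler structures, again on manifolds which are K\"ahler once the action is
forgotten. For recent work on the equivariant problem see \cite{CKT}.
Lindsay and Panov \cite{LP} proved that certain symplectic forms on Tolman's
manifold, including the original one, have no compatible complex structure,
invariant or not. In all of these results it is the action or the symplectic
form which fails to be K\"ahler, and not the manifold. Lerman's example
\cite{L} has no K\"ahler structure at all, but its fixed point set has
non-K\"ahler components. To our knowledge, every compact manifold previously
known to have a Hamiltonian torus or circle action with only isolated fixed
points is either K\"ahler or not known to be otherwise.

We show that the word ``invariant'' can be deleted from Tolman's theorem, and
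that the failure is already visible in real cohomology.
Theorem~\ref{main} gives a simply connected six-manifold with an effective
Hamiltonian two-torus action, with eight fixed points, connected stabilizers
and reduced spaces $\CP^1$, whose real cohomology algebra is not that of any
compact K\"ahler manifold. In particular it is not homotopy equivalent, even
rationally, to a compact K\"ahler manifold. Nevertheless it satisfies the hard
Lefschetz theorem and the Hodge--Riemann relations. By the theorems of Delzant
and Karshon, the manifold cannot be of smaller dimension and the torus cannot
be larger. We prove that the number of fixed points cannot be lowered either.
Theorem~\ref{gkm} gives infinitely many homotopy types with the same
non-K\"ahler property, again with eight fixed points, for which the action is
{\bf GKM}: the weights at each fixed point are pairwise linearly independent.

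Several ideas come from earlier work. Our manifolds are blow-ups of
projectivized equivariant vector bundles; such projectivizations were used to
produce non-K\"ahler actions in \cite{GKZ2}, and the use of blow-ups to leave
the K\"ahler category goes back to McDuff \cite{Mc}. Mori theory and the
theory of rank two bundles were brought to Tolman's example in \cite{LP},
which is the closest precedent for our argument. The interplay between Mori
contractions and the cubic form is studied in \cite{CT} and \cite{ST}.
Wilson \cite{Wi} considered the Aronhold invariant of K\"ahler threefolds with
$b_2=3$, in connection with the curvature of the K\"ahler cone, and noted that
it can have either sign. The new point is that one sign is excluded when
$b_3=0$, and that Hamiltonian actions realize the excluded sign.

Section~\ref{s_invariant} introduces the Aronhold invariant and computes it
for a blow-up.

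Section~\ref{s_criterion} proves the restriction on its sign for K\"ahler
threefolds.

Section~\ref{s_construct} builds Hamiltonian six-manifolds which violate this
restriction.

Section~\ref{s_main} deduces the main theorem and shows that eight fixed
points are needed.

Section~\ref{s_more} treats the GKM examples.

\section{The Aronhold invariant}
\label{s_invariant}

This section attaches a sign to the real cohomology algebra of a six-manifold
with $b_2=3$.

Manifolds are connected, and cohomology has real coefficients unless we say
otherwise. On a closed oriented six-manifold $X$ we identify a class of degree
six with its integral. Each $P\in H^2(X)$ defines a symmetric bilinear form
$$Q_P(\alpha,\beta)=P\alpha\beta,\qquad \alpha,\beta\in H^2(X).$$

\begin{definition}
Suppose that $e_1,e_2,e_3$ is a basis of $H^2(X)$, and put
$F_{ijk}=e_ie_je_k$. The {\bf Aronhold invariant} of $X$ in this basis is
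$$S(X)=-\frac1{24}\sum
\epsilon_{a_1b_1c_1}\epsilon_{a_2b_2d_1}\epsilon_{a_3c_2d_2}\epsilon_{b_3c_3d_3}
F_{a_1a_2a_3}F_{b_1b_2b_3}F_{c_1c_2c_3}F_{d_1d_2d_3},$$
where $\epsilon$ is the alternating symbol and all indices run from $1$ to $3$.
\end{definition}

This is the classical quartic invariant of a ternary cubic; sign conventions
vary in the literature. A change of basis $g$ multiplies $S(X)$ by
$(\det g)^4$, and rescaling the integral by $\lambda\neq0$ multiplies it by
$\lambda^4$. Hence {\em the sign of $S(X)$ depends only on the graded algebra
$H^*(X;\R)$}. Likewise, its value in an integral basis is a homotopy
invariant.

\begin{lemma}
\label{formula}
Assume that $e_ie_je_3=0$ for all $i,j\in\{1,2\}$. Put $\gamma_i=e_ie_3^2$ and
$P=\gamma_2e_1-\gamma_1e_2$. Then
$$S(X)=\det\,(Pe_ie_j)_{1\le i,j\le2}.$$
\end{lemma}

\begin{proof}
In a nonzero term of the sum the index $3$ occurs once in each $\epsilon$,
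hence four times in all. It cannot occur exactly once in a factor $F$. So it
occurs twice in two of the factors $F$ and not at all in the other two.
Interchanging two of the letters $a,b,c,d$ swaps two of the symbols $\epsilon$
and changes the sign of the other two, so the six choices of a pair of factors
contribute equally.

Consider the pair $c,d$. Then $c_1=d_1=3$, and either $c_2=d_3=3$ or
$d_2=c_3=3$. The coordinates of $P$ are
$P^a=\sum_{b\le2}\epsilon_{ab3}\gamma_b$. Each of the two possibilities
therefore contributes
$$-\sum\epsilon_{a_1b_13}\,\epsilon_{a_2b_23}\,
F_{a_1a_2a_3}P^{a_3}\,F_{b_1b_2b_3}P^{b_3}=-2\det(Pe_ie_j),$$
where the indices now run from $1$ to $2$. The whole sum is
$-24\det(Pe_ie_j)$.
\end{proof}

\begin{example}
\label{blowup}
Let $Y$ be a closed complex or symplectic manifold of real dimension six, and
let $e_1,e_2$ be a basis of $H^2(Y)$. Let $X$ be the blow-up of $Y$ along a
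connected complex, respectively symplectic, submanifold $C$ of real dimension
two. Then $H^2(X)=H^2(Y)\oplus\R E$, where $E$ is the class of the exceptional
divisor, and
$$\alpha\beta E=0,\qquad \alpha E^2=-\alpha\cdot C
\qquad\text{for }\alpha,\beta\in H^2(Y).$$
In the basis $e_1,e_2,E$, Lemma~\ref{formula} gives
$$S(X)=\det Q_P,\qquad P=(e_1\cdot C)\,e_2-(e_2\cdot C)\,e_1,$$
where $Q_P$ is computed on $Y$. Note that $P\cdot C=0$, and that $S(X)>0$
exactly when $Q_P$ is definite.
\end{example}

\begin{example}
\label{easy}
Suppose that $e_2e_3=0$ in $H^4(X)$ and that $e_1^2e_3=e_2^3=0$. Then
Lemma~\ref{formula} applies with $\gamma_2=0$. So $P$ is a multiple of $e_2$,
whence $Pe_2^2=0$ and $S(X)=-(Pe_1e_2)^2\le0$.
\end{example}

\section{The sign criterion}
\label{s_criterion}

Here we prove the restriction on K\"ahler threefolds. No group action is
involved.

\begin{theorem}
\label{criterion}
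If $X$ is a compact K\"ahler threefold with $b_2(X)=3$ and $b_3(X)=0$, then
$S(X)\le0$.
\end{theorem}

\begin{proof}
Suppose that $S(X)>0$. By Lemma~\ref{reduction} below, $X$ is the blow-up of a
smooth projective threefold $Y$ with $b_2=2$ and $b_3=0$ along a curve $C$. By
Example~\ref{blowup} there is a class $P\in H^2(Y)$ with $P\cdot C=0$ and $Q_P$
definite. This contradicts Lemma~\ref{ranktwo}.
\end{proof}

Both lemmas use the following theorem, in which $\rho$ is the Picard number.

\begin{theorem}[Miyaoka, Mori]
\label{mori}
Let $X$ be a compact K\"ahler threefold with $b_3=0$ and $h^{2,0}=0$. Then $X$
is projective, and there is a morphism $f:X\to Z$ with connected fibers onto a
normal projective variety with $\rho(Z)=b_2(X)-1$. The curves contracted by
$f$ are numerically proportional, and one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ is smooth and $f$ is the blow-up of a smooth irreducible curve.
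\item[(b)] $f$ is birational and contracts an irreducible divisor $D$ to a
point, and $-D|_D$ is ample.
\item[(c)] $Z$ is a smooth surface and $f$ is a conic bundle.
\item[(d)] $Z$ is a smooth curve.
\item[(e)] $Z$ is a point and $X$ is Fano.
\end{enumerate}
\end{theorem}

Indeed, $h^{2,0}=0$ implies that $X$ is projective and that $\rho(X)=b_2(X)$.
Since $b_1\le b_3=0$, we have $\chi(\cO_X)=1$. Miyaoka \cite{Mi} proved that
$\chi(\cO_X)\le0$ for a smooth projective threefold with $K_X$ nef. So $K_X$ is
not nef, and the statement is Mori's classification of extremal contractions
\cite[Theorems 3.3 and 3.5]{Mo}.

We record two consequences. In case (a), if the curve has genus $g$, then
$b_3(X)=b_3(Z)+2g$. So the curve is rational, and $Z$ again satisfies the
hypotheses, with $b_2(Z)=b_2(X)-1$. In case (c), holomorphic forms pull back
injectively, so $h^{1,0}(Z)=h^{2,0}(Z)=0$ and $b_2(Z)=b_2(X)-1$.

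\begin{lemma}
\label{reduction}
Let $X$ be a compact K\"ahler threefold with $b_2=3$, $b_3=0$ and $S(X)>0$.
Then $X$ is the blow-up, along a smooth irreducible curve, of a smooth
projective threefold with $b_2=2$ and $b_3=0$.
\end{lemma}

\begin{proof}
Suppose first that there is a nonzero $\sigma\in H^{2,0}(X)$. Let $e_1$ be a
K\"ahler class, and write $\sigma=e_2+ie_3$ with $e_2,e_3$ real. These three
classes form a basis. For reasons of type, $\sigma^2=0$ and $e_1^2\sigma=0$.
Thus $e_2e_3=0$, $e_1^2e_3=0$ and $e_2^3=e_2e_3^2=0$. Example~\ref{easy} gives
$S(X)\le0$, a contradiction.

So Theorem~\ref{mori} applies. Cases (d) and (e) do not occur, as $\rho(Z)=2$.

In case (b), let $e_1,e_2$ be independent classes pulled back from $Z$ and let
$e_3=D$. Then $e_1e_3=e_2e_3=0$ and $e_3^3>0$. These classes form a basis, and
$S(X)=0$ by Lemma~\ref{formula}.

In case (c), let $e_2,e_3$ be the pullback of an orthogonal basis of $H^2(Z)$,
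and let $e_1$ be ample. Then $e_2e_3=0$, $e_2^3=e_3^3=0$ and $e_1e_3^2\neq0$.
After adding a multiple of $e_3$ to $e_1$ we have $e_1^2e_3=0$, and $S(X)\le0$
by Example~\ref{easy}.

Only case (a) is left.
\end{proof}

\begin{lemma}
\label{ranktwo}
Let $Y$ be a smooth projective threefold with $b_2=2$ and $b_3=0$, and let
$C\subset Y$ be an irreducible curve. If $P\in H^2(Y)$ and $P\cdot C=0$, then
$Q_P$ is not definite.
\end{lemma}

\begin{proof}
The classes which vanish on $C$ form a line, so it suffices to show that
$\det Q_P\le0$ for one nonzero $P$ on this line. Since $b_2=2$ forces
$h^{2,0}=0$, there is a contraction $f:Y\to Z$ as in Theorem~\ref{mori}, with
$\rho(Z)=1$. Case (e) does not occur, and case (c) is Lemma~\ref{conic} below.

\smallskip
{\em Case} (d). The class of a fiber is nonzero and has square zero. It is
isotropic for every $Q_P$.

\smallskip
{\em Case} (b). Let $H$ be the pullback of an ample class, so that $HD=0$,
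$H^3>0$ and $D^3>0$. For $P=(D\cdot C)H-(H\cdot C)D$ we get
$$\det Q_P=-(D\cdot C)(H\cdot C)\,H^3\,D^3.$$
If $C\subset D$ then $H\cdot C=0$. Otherwise $D\cdot C\ge0$ and
$H\cdot C\ge0$.

\smallskip
{\em Case} (a). Here $Z$ has $b_2=1$ and $b_3=0$, so it is Fano by
Theorem~\ref{mori}. Let $H$ be the ample generator of its Picard group, and
write $n=H^3$ and $-K_Z=iH$. By the classification of Fano threefolds
\cite[\S12.2]{IP}, $Z$ is $\CP^3$, the quadric, $V_5$ or a threefold $V_{22}$,
with
$$(n,i)=(1,4),\quad(2,3),\quad(5,2),\quad(22,1)$$
respectively. The center of the blow-up is a smooth rational curve $\Gamma$.
Put $\delta=H\cdot\Gamma\geq1$. The normal bundle $N$ of $\Gamma$ has degree
$\nu=i\delta-2$. The exceptional divisor $E$ satisfies $H^2E=0$,
$HE^2=-\delta$ and $E^3=-\nu$. Put $a=H\cdot C\ge0$ and $m=E\cdot C$, and take
$P=mH-aE$. Then
\begin{equation}
\label{detblow}
\det Q_P=\det\begin{pmatrix}nm&\delta a\\ \delta a&\nu a-\delta m\end{pmatrix}
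=-n\delta m^2+n\nu\,ma-\delta^2a^2.
\end{equation}
Suppose that this is positive. Then this quadratic form in $(m,a)$ has
positive discriminant, that is, $n(i\delta-2)^2>4\delta^3$. The left side is
at most $ni^2\delta^2\le22\delta^2$, so $\delta\le5$. The values of the two
sides are as follows.
$$\begin{array}{c|rrrrr}
\delta&1&2&3&4&5\\ \hline
\CP^3&4&36&100&196&324\\
\text{quadric}&2&32&98&200&338\\
V_5&0&20&80&180&320\\
V_{22}&22&0&22&88&198\\ \hline
4\delta^3&4&32&108&256&500
\end{array}$$
So either $Z=\CP^3$ and $\delta=2$, or $Z=V_{22}$ and $\delta=1$.

In the first case \eqref{detblow} equals $-2(m-a)(m-2a)$, so $a<m<2a$. The
proper transform $\Pi\cong\CP^2$ of the plane of the conic $\Gamma$ has class
$H-E$. Since $\Pi\cdot C=a-m<0$, the curve $C$ lies in $\Pi$. But $E$ cuts out
a conic on $\Pi$, so $m=2a$, a contradiction.

In the second case \eqref{detblow} equals $-22m(m+a)-a^2$, so $-a<m<0$. Hence
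$C$ lies in $E$, the bundle of lines in $N$, and it maps onto $\Gamma$ with
degree $a$. Since $\cO(E)|_E$ is the tautological bundle, the pullback of $N$
to the normalization of $C$ has a line subbundle of degree $m$. Write
$N=\cO(p)\oplus\cO(-1-p)$ with $p\ge0$. If the subbundle projects nontrivially
to the second summand, then $m\le-(1+p)a\le-a$. If not, it equals the first
summand and $m=pa\ge0$. Both contradict $-a<m<0$.
\end{proof}

\begin{lemma}
\label{conic}
The conclusion of Lemma~\ref{ranktwo} holds if the contraction $f:Y\to Z$ is a
conic bundle.
\end{lemma}

\begin{proof}
The surface $Z$ has $b_1=0$, $b_2=1$ and $\chi(\cO_Z)=1$. Let $h$ be the ample
class with $h^2=1$ on $Z$; we also write $h$ for its pullback. Noether's
formula gives $K_Z^2=9$. So either $K_Z\equiv3h$, or $K_Z\equiv-3h$ and
$Z=\CP^2$.

We recall the standard description of a conic bundle with smooth total space
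\cite[\S3]{P}. Put $\eta=-K_Y+f^*K_Z$. Then $\cF=f_*\cO(\eta)$ is a vector
bundle of rank three, whose formation commutes with base change. The threefold
$Y$ embeds in the bundle $\PP(\cF)$ of rank one quotients, with $\eta$ the
restriction of $\cO(1)$. It is cut out by a symmetric map
$q:\cF^*\to\cF\otimes\cA$, where $\cA$ is a line bundle. The discriminant
$\Delta=\{\det q=0\}$ is empty or is a reduced curve with at most nodes. The
fiber is a pair of lines over a smooth point of $\Delta$, and a double line
over a node.

By adjunction $\cA=\det\cF^*$, so $\det q$ is a section of $\cA$. Write
$\Delta\equiv dh$. Then $c_1(\cF)=-dh$, and $Y$ has class $2\eta+dh$ in
$\PP(\cF)$. It follows that on $Y$
$$h^3=0,\qquad \eta h^2=2,\qquad \eta^2h=-d,\qquad
\eta^3=d^2-2c_2(\cF)=2\ch_2(\cF),$$
and therefore
\begin{equation}
\label{detconic}
\det Q_{u\eta+vh}=(2\eta^3-d^2)u^2+2duv-4v^2.
\end{equation}
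Computing Euler characteristics fiber by fiber gives
$$6=e(Y)=2e(Z)+e(\Delta_{\rm smooth})=6-\Delta\cdot(\Delta+K_Z).$$
So either $d=0$, or $d=3$ and $Z=\CP^2$.

\smallskip
{\em The case $d=0$.} Now $f$ is smooth, $\cO(\eta)$ is the relative tangent
bundle, and $\cF\cong\cF^*$. By self-duality, the Harder--Narasimhan slopes of
$\cF$ with respect to $h$, listed with multiplicity, are $\mu,0,-\mu$ for some
$\mu\ge0$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that
$\ch_2\le c_1^2/(2r)$ for a slope semistable torsion free sheaf of rank $r$ on
a smooth complex projective surface. Summing over the Harder--Narasimhan
factors, we find
$$\eta^3=2\ch_2(\cF)\le2\mu^2.$$

We claim that $\mu\,(h\cdot C)\le|\eta\cdot C|$. We may assume that $\mu>0$
and $h\cdot C>0$. The first step of the filtration is then a saturated
subsheaf $\cL\subset\cF$ of rank one. It is a line bundle of class $\mu h$,
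and the inclusion vanishes at only finitely many points. Let $\tilde C$ be the
normalization of $C$, and let $g:\tilde C\to Z$ be the induced nonconstant map.
Then $g^*\cL\to g^*\cF$ is nonzero. The ruled surface $Y\times_Z\tilde C$ has a
tautological section, whose normal bundle has degree $\eta\cdot C$. The fibers
of $g^*\cF$ are the spaces of vector fields on the rulings. Filtering them by
the order of vanishing at the section, we obtain a filtration of $g^*\cF$
whose quotients are line bundles of degrees $\eta\cdot C$, $0$ and
$-\eta\cdot C$. The bundle $g^*\cL$, of degree $\mu\,(h\cdot C)$, maps
nontrivially to one of them. This proves the claim.

For $P=(h\cdot C)\eta-(\eta\cdot C)h$, formula \eqref{detconic} now gives
$$\det Q_P=2\eta^3(h\cdot C)^2-4(\eta\cdot C)^2
\le4\mu^2(h\cdot C)^2-4(\eta\cdot C)^2\le0.$$

\smallskip
{\em The case $d=3$, $Z=\CP^2$.} We first show that $H^0(\cF)=0$. Otherwise
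$\eta$ is the class of an effective divisor. The two lines in a reducible
fiber are numerically proportional, and $\eta$ has degree one on each, so they
are numerically equivalent. Hence every divisor has even degree on the fibers.
Our divisor therefore has exactly one component $B$ which dominates $\CP^2$,
and $B$ has multiplicity one. The classes of the other components are positive
multiples of $h$, so $B\equiv\eta-jh$ with $j\ge0$. By Bertini's theorems, the
preimage in $B$ of a general line is a reduced irreducible curve. Since
$K_Y=-\eta-3h$, its arithmetic genus $p_a$ satisfies
$$2p_a-2=(K_Y+B+h)\,B\,h=-(2+j)\,Bh^2=-4-2j.$$
This is impossible, because $p_a\ge0$.

The map $q$ embeds the sheaf $\cF^*(-3)$ in $\cF$. So $H^0(\cF^*(-3))=0$ as
well, and $H^2(\cF)=0$ by Serre duality. By Riemann--Roch,
$$0\ge\chi(\cF)=3-\tfrac92+\ch_2(\cF)=\tfrac12(\eta^3-3).$$
Thus $\eta^3\le3$, and \eqref{detconic} is at most
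$-3u^2+6uv-4v^2=-3(u-v)^2-v^2$. So in this case no form $Q_P$ is definite.
\end{proof}

\begin{remark}
The hypothesis $b_3=0$ cannot be dropped from Theorem~\ref{criterion}. Blow up
a quintic threefold along a line with normal bundle $\cO(-1)\oplus\cO(-1)$, and
then along a horizontal ruling of the exceptional $\CP^1\times\CP^1$. Formula
\eqref{detblow}, with $(n,\delta,\nu,m,a)=(5,1,-2,-1,1)$, gives $S=4$.
\end{remark}

\section{Constructing the manifolds}
\label{s_construct}

We now produce Hamiltonian six-manifolds with $S>0$. We glue together an
equivariant rank two bundle on $\CP^2$, projectivize it, and blow up an
invariant sphere. Let $T=S^1\times S^1$, and identify its weight lattice with
$\Z^2$.

\begin{lemma}
\label{exists}
For each integer $k\ge1$ there are compact simply connected symplectic
six-manifolds $M_k^+$ and $M_k^-$, each with an effective Hamiltonian
$T$-action with exactly eight fixed points, such that $b_2=3$, $b_3=0$, and
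$S(M_k^\pm)=k$ in an integral basis.
\end{lemma}

\begin{proof}
{\em The bundle.} Let $T$ act on $\CP^2$ by
$t\cdot[z_0,z_1,z_2]=[z_0,t_1z_1,t_2z_2]$. Let $p_0,p_1,p_2$ be the coordinate
points, let $D_i=\{z_i=0\}$, and let $h$ be the hyperplane class. The line
bundle $L=\cO(kD_0+D_1+D_2)$ is naturally equivariant. Its weights at
$p_0,p_1,p_2$ are $(1,1)$, $(-k-1,1)$ and $(1,-k-1)$. Over the chart
$\C^2=\{z_0=1\}$ the frame $1/(z_1z_2)$ identifies it with the product bundle
of weight $(1,1)$.

Take the bundle $\C\oplus L$ over $\CP^2\setminus\{p_0\}$, where $T$ acts
trivially on $\C$, and the tangent bundle $\C^2\times\C^2$ of the chart. Glue
them over $\C^2\setminus\{0\}$ by the map which, over the point $(z_1,z_2)$, is
$$(a,b)\longmapsto a\,(z_1,z_2)+b\,(-\bar z_2,\bar z_1).$$
This map is invertible. It is equivariant because $t_1t_2\bar t_2=t_1$ and
$t_1t_2\bar t_1=t_2$. We obtain a smooth equivariant complex vector bundle $V$
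on $\CP^2$, with $c_1(V)=c_1(L)=(k+2)h$. The section $(1,0)$ extends over
$p_0$ as the Euler vector field. It has a single zero, which is nondegenerate
and positive, so $c_2(V)=h^2$.

Along $D_1$, the gluing map sends the summand $\C$ to the second coordinate
axis and the summand $L$ to the first. These summands therefore extend over
$p_0$ to an invariant splitting $V|_{D_1}=A^+\oplus A^-$. The section above
lies in $A^+$ and has one simple zero, so
$$\deg A^+=1,\qquad \deg A^-=k+1.$$

\smallskip
{\em The projectivization.} Let $\pi:Y_k\to\CP^2$ be the bundle of lines in
$V$, and let $C^\pm\subset Y_k$ be the invariant spheres over $D_1$ defined by
$A^\pm$. There are two fixed points over each $p_i$, with the following
weights.
\begin{equation}
\label{weights}
\begin{array}{llll}
\text{over }p_0:&(1,0),&(0,1),&\pm(1,-1);\\
\text{over }p_1:&(-1,0),&(-1,1),&\pm(-k-1,1);\\
\text{over }p_2:&(1,-1),&(0,-1),&\pm(1,-k-1).
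\end{array}
\end{equation}
The last weight in each row is the vertical one. The sphere $C^\pm$ joins the
points over $p_0$ and $p_2$ with the sign $\pm$, and its tangent weights there
are $(0,1)$ and $(0,-1)$.

Let $\xi$ be the first Chern class of the dual of the tautological line
bundle. An invariant Hermitian metric and connection on $V$ give an invariant
closed two-form $\Omega$ in the class $\xi$ which is the Fubini--Study form on
each fiber. For large $R$, the form $\Omega+R\,\pi^*\omega_{FS}$ is symplectic,
as in Thurston's construction \cite{Th}, and it is positive on $C^\pm$. The
weights in each row of \eqref{weights} are pairwise independent, so the three
weight spaces at a fixed point are symplectically orthogonal. For large $R$
the form is positive on each of them. Hence \eqref{weights} also lists the
symplectic weights.

\smallskip
{\em The blow-up.} Let $M_k^\pm$ be a small equivariant symplectic blow-up of
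$Y_k$ along $C^\pm$ \cite{Mc,GS}. It is simply connected, so the action is
Hamiltonian. The action is effective because it is effective on $\CP^2$. Since
$C^\pm$ is a sphere, $b_2=3$ and $b_3=0$. A fixed point on $C^\pm$ with tangent
weight $\tau$ and normal weights $\beta\ne\gamma$ is replaced by two fixed
points, with weights
\begin{equation}
\label{newweights}
\tau,\ \beta,\ \gamma-\beta\qquad\text{and}\qquad\tau,\ \gamma,\ \beta-\gamma.
\end{equation}
So there are eight fixed points.

It remains to compute $S$. On $Y_k$ we have $\xi^2+(k+2)h\xi+h^2=0$, and so
$$h^3=0,\qquad \xi h^2=1,\qquad \xi^2h=-(k+2),\qquad \xi^3=(k+2)^2-1.$$
In the basis $\xi,h$ this gives
\begin{equation}
\label{detY}
\det Q_{\xi+yh}=y\,(k+2-y)-1.
\end{equation}
Now $h\cdot C^\pm=1$ and $\xi\cdot C^\pm=-\deg A^\pm$. The class $P$ of
Example~\ref{blowup} is therefore $-(\xi+yh)$, with $y=1$ for $C^+$ and
$y=k+1$ for $C^-$. In both cases \eqref{detY} equals $k$. Thus
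$S(M_k^\pm)=k$ in the integral basis $\xi,h,E$.
\end{proof}

\begin{remark}
For $k=1$, the change of basis $(1,0)\mapsto(1,-1)$, $(0,1)\mapsto(0,-1)$ turns
\eqref{weights} into the weights of Tolman's example. Moreover
$V\otimes\cO(-2)$ has $c_1=-h$ and $c_2=-h^2$, so $Y_1$ is diffeomorphic to her
manifold \cite{GKZ1,LP}. The sphere $C^+$ corresponds to the edge from $(0,0)$
to $(0,3)$ in \cite[Figure 2]{T}. We do not use this identification.
\end{remark}

\section{Forgetting the action}
\label{s_main}

We can now prove the main theorem. What is left is to check that $M_1^+$ has
the additional properties of Tolman's example.

\begin{theorem}
\label{main}
There is a compact symplectic six-manifold $(M,\omega)$, with an effective
Hamiltonian action of a two-dimensional torus, such that $H^*(M;\R)$ is not
isomorphic as a graded algebra to the real cohomology of any compact K\"ahler
manifold. In particular, no closed manifold homotopy equivalent to $M$ admits
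a K\"ahler structure. Furthermore,
\begin{enumerate}
\item $M$ is simply connected;
\item all stabilizers are connected;
\item there are exactly eight fixed points;
\item each nonempty reduced space is a point or a two-sphere, and at regular
values it is symplectomorphic to $\CP^1$ with a multiple of the Fubini--Study
form;
\item the class $[\omega]$ satisfies the hard Lefschetz theorem and the
Hodge--Riemann relations; that is, $Q_{[\omega]}$ has signature $(1,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=M_1^+$. A compact K\"ahler manifold with the same real cohomology
algebra would be a threefold with $b_2=3$, $b_3=0$ and $S>0$, by
Lemma~\ref{exists}. Theorem~\ref{criterion} rules this out. Claims (1) and (3)
are part of Lemma~\ref{exists}.

By \eqref{weights} and \eqref{newweights}, the weights at the eight fixed
points are
$$\begin{array}{ll}
\{(0,1),(1,0),(0,-1)\},&\{(0,1),(1,-1),(0,1)\},\\
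\{(0,-1),(1,-1),(0,-1)\},&\{(0,-1),(1,-2),(0,1)\},\\
\{(1,0),(0,1),(-1,1)\},&\{(1,-1),(0,-1),(-1,2)\},\\
\{(-1,0),(-1,1),(-2,1)\},&\{(-1,0),(-1,1),(2,-1)\}.
\end{array}$$
Each weight is primitive, and two weights at the same point either agree up to
sign or form a basis of $\Z^2$. So the common kernel of any set of weights at
one point is connected. Now let $K$ be the stabilizer of $x\in M$, and let $N$
be the component of $M^K$ through $x$. It is a compact Hamiltonian
$T$-manifold, so it contains a fixed point $p$. The group $K$ is the kernel of
the action on $N$, hence the common kernel of the weights on $T_pN$. This
proves (2).

By (2), the torus acts freely on each regular level of the moment map, and the
levels are connected \cite{A}. So a reduced space at a regular value is a
closed connected symplectic surface. Since $H^1_T(M)=0$, Kirwan's surjectivity
theorem \cite{Ki} shows that it is a sphere, and Moser's theorem identifies
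its symplectic form. When $\dim M=2\dim T+2$, the reduced spaces with more than
one point are all homeomorphic \cite{KT}. This proves (4).

Finally, $[\omega]=\xi+Rh-\varepsilon E$, where we may take $R$ large and then
$\varepsilon>0$ small. At $\varepsilon=0$ the class $E$ is orthogonal to $\xi$
and $h$ with respect to $Q_{\xi+Rh}$. This form has signature $(1,1)$ on the
span of $\xi$ and $h$, by \eqref{detY}, and its value on $E$ is
$-(\xi+Rh)\cdot C^+<0$. The signature $(1,2)$ persists for small
$\varepsilon$, which proves (5).
\end{proof}

A generic circle in $T$ has the same fixed points as $T$. So $M$ also carries
Hamiltonian circle actions with eight fixed points. This number is optimal,
even for circles.

\begin{proposition}
Let the circle act in a Hamiltonian fashion on a compact symplectic
six-manifold $N$, with fewer than eight fixed points. Then $H^*(N;\R)$ is
isomorphic to the real cohomology algebra of a smooth projective threefold.
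\end{proposition}

\begin{proof}
The moment map $\phi$ is a Morse function with even indices. So the odd
cohomology vanishes, there are $2+2b_2$ fixed points, and $b_2\in\{1,2\}$. By
Poincar\'e duality the algebra is determined by the cubic form on $H^2(N)$,
which is nonzero. If $b_2=1$, it is the algebra of $\CP^3$. A nonzero real
binary cubic is equivalent to $x^3+y^3$, $xy(x+y)$, $x^2y$ or $x^3$. The first
three are realized by the blow-up of $\CP^3$ at a point, the flag manifold of
$\C^3$, and $\CP^2\times\CP^1$. We must exclude the last, in which some nonzero
$\alpha\in H^2(N)$ satisfies $\alpha\beta=0$ for all $\beta\in H^2(N)$.

We use three standard consequences of equivariant Morse theory \cite{Ki}. The
map $H^*_{S^1}(N)\to H^*(N)$ is onto, with kernel generated by the generator
$u$ of $H^2(BS^1)$. Restriction to the fixed points is injective. If a class
vanishes at all fixed points below the level of a fixed point $p$, then its
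restriction to $p$ is divisible by $u^{\lambda}$, where $2\lambda$ is the index
of $p$.

Restricting and dividing by $u$, we identify $H^2_{S^1}(N)$ with a
three-dimensional space $W$ of functions on the fixed point set. It contains
the constants and $\phi$. A lift of $\alpha$ is a nonconstant function $a\in W$
with $aW\subset W$. The indicator functions $\chi_1,\dots,\chi_r$ of the level
sets of $a$ are polynomials in $a$. Hence $W=\bigoplus_j\chi_jW$, and
$\chi_j\in\chi_jW$. As $r\ge2$, some summand $\chi_jW$ is a line. Then
$\chi_j\phi$ is a multiple of $\chi_j$, so $\phi$ is constant on the support of
$\chi_j$. Let $p$ be a point of this support. The degree two class $\chi_j$ is
nonzero at $p$ and vanishes at all fixed points above or below the level of
$p$. So $p$ has index at most two for both $\phi$ and $-\phi$. This is
impossible in dimension six.
\end{proof}

\section{Further examples}
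\label{s_more}

The action on $M_1^+$ is not GKM, since some fixed points have proportional
weights. Blowing up the other sphere removes this feature, at the price of
disconnected stabilizers.

\begin{theorem}
\label{gkm}
The manifolds $M_k^-$, $k\ge1$, are compact simply connected symplectic
six-manifolds with effective Hamiltonian GKM actions of the two-torus, each
with eight fixed points. No two of them are homotopy equivalent, and none has
the real cohomology algebra of a compact K\"ahler manifold.
\end{theorem}

\begin{proof}
The weights \eqref{weights} are pairwise independent, so we need only consider
the new fixed points \eqref{newweights}. At both fixed points of $C^-$, the
weights $\tau$, $\beta$ and $\gamma$ have first coordinates $0$, $1$ and $-1$.
Hence none of $\beta$, $\gamma$ and $\beta-\gamma$ is proportional to $\tau$.
These three are pairwise independent, because $\beta$ and $\gamma$ are
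independent. So the action is GKM. By Lemma~\ref{exists}, the homotopy
invariant $S(M_k^-)$ equals $k$. This distinguishes the manifolds from one
another, and Theorem~\ref{criterion} gives the last claim.
\end{proof}

The product of any $M_k^\pm$ with a compact symplectic toric manifold has an
effective Hamiltonian action, with isolated fixed points, of a torus whose
dimension is one less than half that of the product. It has no invariant
K\"ahler structure, since $M_k^\pm$ is a component of the fixed point set of a
subtorus. Our criterion uses the classification of threefolds, and we do not
know whether these products have K\"ahler structures which are not invariant.

\end{document}
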